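\documentclass[11pt,letterpaper]{article}

\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tcolorbox}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{informal}{Informal Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtcolorbox{algorithm}[1]{adjusted title={#1},fonttitle=\bfseries,beforeafter skip=12pt}

\newcommand{\E}{\operatorname{\mathbf{E}}}
\newcommand{\defeq}{\stackrel{\mathrm{def}}{=}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\Poisson}{\mathrm{Poisson}}

\title{Generalized Balls into Bins, One Level at a Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Suppose that balls arrive on the edges of a graph by Poisson processes, and that Greedy puts each ball into the less loaded endpoint.
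Huang, Lin, Lou, Xiang, and Yang (2026) proved that, under a degree bound, Greedy attains the optimal amortized guarantee for every convex or concave function of the loads.
We give a short proof of their theorem.
A degree count yields a differential inequality between the expected numbers of balls above two consecutive load levels, and the theorem follows by integration.
The method extends to balls with $k$ choices, where it confirms a conjecture of the same authors.
\end{abstract}

\section{Introduction}

In 1994, Azar, Broder, Karlin, and Upfal~\cite{ABKU} analyzed the Greedy algorithm, which puts each ball into the less loaded of two random bins.
With $n$ balls and $n$ bins, the second choice brings the maximum load down from roughly $\log n/\log\log n$ to $O(\log\log n)$.
Feldman, Mehta, Mirrokni, and Muthukrishnan~\cite{FMMM} later used two choices in Online Stochastic Matching, where the quantity of interest is the number of non-empty bins.

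Recently, Huang, Lin, Lou, Xiang, and Yang~\cite{HLLXY} brought the two settings together under the name Generalized Balls into Bins.
The bins are the vertices of a graph, and balls arrive on each edge at a given Poisson rate.
The degree $d_v$ of a bin is half the total rate of its edges.
An algorithm is evaluated by $\E\sum_v f(L_v)$, where $L_v$ is the final load of $v$, and $f$ is a convex cost or a concave reward.
Their main theorem determines the best guarantee possible under a degree bound.

\begin{informal}[Huang et al.~\cite{HLLXY}; Theorem~\ref{thm:main} below]
If all degrees are at most $d$, then for every convex or concave $f$ with $f(0)=0$, the expected objective of Greedy is no worse than:
\[
    \E_{j\sim\Poisson(2d)}\frac{f(\lfloor j/2\rfloor)+f(\lceil j/2\rceil)}{2d}\cdot\sum_v d_v~.
\]
No algorithm does better on a single edge of rate $2d$.
\end{informal}

The only previous proof that we know of is the original one.
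It gives each edge a potential that depends on the time and on the loads of both endpoints.
A general theorem~\cite[Theorem 4.2]{HLLXY} lists four conditions under which such potentials certify a bound.
Its proof controls a drift that is quadratic in the arrival rates, using Chebyshev's sum inequality.
The conditions are then checked for potentials built from capped Poisson variables~\cite[Appendix B.1]{HLLXY}.
This settles $f(L)=\min\{L,c\}$, and linear combinations give the other functions.

\subsection{Technical Contribution}

\paragraph{A Proof by Counting Degrees.}
We replace the potentials, the general theorem, and the verification of its conditions with one counting lemma.
Choose the unit of time so that the edges at each bin have total rate at most $1$.
Let $H_c(t)=\E\sum_v\max\{L_v(t)-c,0\}$ be the expected number of balls above level $c$ at time $t$.
Summing the degrees of the bins that have reached level $c$, we obtain:
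\[
    H_c''+2H_c'+H_c\le H_{c-1}~,\qquad\text{that is,}\qquad(\ee^tH_c)''\le\ee^tH_{c-1}~.
\]
The function $H_0$ is just the expected number of arrivals, so $2c$ integrations give a bound on $H_c$, and this bound is tight.

Chebyshev's inequality is no longer needed.
Where an allocation rate multiplies an arrival rate, we simply bound the former by $1$.
The only property of Greedy that we use is that it places a ball above level $c$ exactly when both bins have reached that level.
In particular, the tie-breaking rule plays no role.

\paragraph{Multi-choice Balls.}
For balls with $k\ge3$ choices, Huang et al.\ obtained the optimal bound for $f(L)=\min\{L,c\}$ with an algorithm that depends on $c$ and equals Greedy when $c=1$.
They conjectured that Greedy achieves it for all $c$, and pointed out that all convex and concave functions would follow~\cite[Section 7.2]{HLLXY}.
One further lemma proves the conjecture.

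\begin{informal}[Theorem~\ref{thm:multi}]
For any number of choices $k$, Greedy attains the optimal amortized bound under a degree bound, for all convex and concave functions at once.
\end{informal}

\paragraph{Origins of the Ideas.}
Induction over load levels goes back to Azar et al.~\cite{ABKU}, and Mitzenmacher~\cite{Mit} tracked the levels by differential equations.
The closest technique to ours is that of Huang, Shu, and Yan~\cite{HSY}, who bounded the expected value of an online matching through a second-order linear differential inequality.
The case $c=1$ of our inequality is of their type; what we add is the recursion between levels and its proof by counting degrees.
The final passage from the functions $\max\{L-c,0\}$ to general convex functions is classical, and Huang et al.~\cite{HLLXY} conclude in the same way.
The tight instance is also theirs.

\subsection{Future Directions}

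Two questions from~\cite{HLLXY} are not answered by our argument.
The first concerns arrival rates that vary over time, for which $H_c''$ acquires an extra term that we cannot control.
The second concerns instances that mix balls with different numbers of choices, whereas our induction treats all balls with the same number of integrations per level.

\subsection{Other Related Work}

\paragraph{Balls into Bins.}
Allocation along the edges of a graph was studied in~\cite{KP,PTW,BF}, with bounds on the maximum load or the load gap that depend on the structure of the graph.
Bansal, Prabhu, Singla, and Sundaram~\cite{BPSS} showed that on irregular graphs the maximum load of Greedy can be far from the offline optimum.
Optimality in the present paper refers to the worst case under a degree bound, not to each instance.

\paragraph{Online Stochastic Matching.}
D\"utting, Feldman, and Molina~\cite{DFM} determined the optimal competitive ratio for unweighted matching with Poisson arrivals, and Xu~\cite{Xu} gave an efficient algorithm attaining it.
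These results compare with the offline optimum for unit capacities.

\section{Preliminaries}

Let $z^+=\max\{z,0\}$.
A function $f:\Z_{\ge0}\to\R$ is \emph{convex} if $f(c+1)-2f(c)+f(c-1)\ge0$ for all $c\ge1$, and \emph{concave} if $-f$ is convex.
A convex function is bounded below by an affine one, so the expectations of convex functions in this paper exist in $(-\infty,+\infty]$.

We differentiate expectations by the usual forward equation.
Let $L(t)$ be a Markov chain on $\Z_{\ge0}^V$, with $V$ finite, that starts at zero and increments coordinate $v$ at a bounded rate $r_v=r_v(L)$.
If $\varphi$ has bounded increments, then $\E\varphi(L(t))$ is continuously differentiable, and:
\begin{equation}
    \label{eqn:forward}
    \frac{\mathrm{d}}{\mathrm{d}t}\E\varphi(L)=\E\sum_{v\in V}r_v\cdot\big(\varphi(L+\mathbf{1}_v)-\varphi(L)\big)~.
\end{equation}
Indeed, given the current state, the expected change of $\varphi$ over an interval of length $\delta$ is $\delta$ times the above sum, up to an $O(\delta^2)$ error that is uniform in the state.

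\section{Model of Generalized Balls into Bins}

We use the model of~\cite{HLLXY}.
There is a finite set $V$ of bins, all initially empty.
For each pair $e\in E=\binom{V}{2}$, which we call an \emph{edge}, balls arrive on $e$ during $[0,1]$ by an independent Poisson process of rate $\lambda_e\ge0$.
Each ball is placed on arrival into one of the bins of its edge.
The \emph{load} $L_v$ is the number of balls in bin $v$, and the \emph{degree} of $v$ is:
\[
    d_v\defeq\frac12\sum_{e\ni v}\lambda_e~.
\]
The objective is $\E\sum_v f(L_v)$ at the end of the horizon, to be minimized for convex $f$ and maximized for concave $f$.
Bounds on this sum, as opposed to its individual terms, are called \emph{amortized}.

In the \emph{$k$-choice} model, the edges are the sets in $E=\binom{V}{k}$, and $d_v\defeq\frac1k\sum_{e\ni v}\lambda_e$.
In both models, $\sum_v d_v=\sum_e\lambda_e$.

\section{Greedy Algorithm and Level-by-level Analysis}
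\label{sec:greedy}

\begin{algorithm}{Greedy Algorithm}
When a ball arrives on edge $e$, put it into a bin of $e$ with the smallest current load.
\end{algorithm}

Huang et al.\ break ties uniformly at random.
In this section, any deterministic or randomized rule based on the edge and the current loads is allowed.

\begin{theorem}
\label{thm:main}
Let $d>0$, and consider a two-choice instance with $d_v\le d$ for all $v\in V$.
For any convex $f:\Z_{\ge0}\to\R$ with $f(0)=0$, the final loads of Greedy satisfy:
\[
    \E\sum_{v\in V}f(L_v)~\le~\E_{j\sim\Poisson(2d)}\frac{f(\lfloor j/2\rfloor)+f(\lceil j/2\rceil)}{2d}\cdot\sum_{v\in V}d_v~.
\]
For any concave $f$ with $f(0)=0$, the reverse inequality holds.
On a single edge of rate $2d$, no algorithm beats either bound.
\end{theorem}

This contains Corollaries 4.3 and 4.6 of~\cite{HLLXY}.
Applying it to $f-f(0)$ covers functions with $f(0)\ne0$, and recovers their Corollary B.3.

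\subsection{Overflow above a Level}

We first change the unit of time: let edge $e$ have rate $\mu_e\defeq\frac{\lambda_e}{2d}$, and run the process until time $2d$.
The distribution of the final loads is unchanged, and the degree bound becomes:
\begin{equation}
    \label{eqn:degree}
    \sum_{e\ni v}\mu_e\le1\qquad\text{for all }v\in V~.
\end{equation}
The total arrival rate is now $\Lambda\defeq\frac{1}{2d}\sum_v d_v$.
For each integer $c\ge0$, define the expected \emph{overflow} above level $c$ at time $t$ as:
\[
    H_c(t)\defeq\E\sum_{v\in V}\big(L_v(t)-c\big)^+~.
\]

\begin{lemma}
\label{lem:recursion}
For any $c\ge1$, we have $H_c(0)=H_c'(0)=0$ and $H_c''+2H_c'+H_c\le H_{c-1}$.
\end{lemma}

\begin{proof}
Call a bin \emph{full} if its current load is at least $c$.
Let $P$ be the total rate of the edges with two full bins, and $Q$ the total rate of the edges with exactly one.

A ball adds to the overflow if and only if it goes into a full bin, and Greedy does so if and only if both choices are full.
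Hence, by~\eqref{eqn:forward}:
\[
    H_c'=\E P~.
\]
No bin is full at time $0$, which gives the initial values.

Next, $P$ changes only when a non-full bin $v$ receives a ball, and then it grows by at most the total rate of the edges from $v$ to full bins.
These amounts sum to $Q$ over the non-full bins, and each bin receives balls at rate at most $1$ by~\eqref{eqn:degree}.
Hence, again by~\eqref{eqn:forward}:
\[
    H_c''\le\E Q~.
\]

Finally, sum~\eqref{eqn:degree} over the full bins:
\[
    2P+Q~\le~\#\{\text{full bins}\}~=~\sum_{v\in V}\Big((L_v-c+1)^+-(L_v-c)^+\Big)~.
\]
Taking expectations gives $2H_c'+H_c''\le H_{c-1}-H_c$.
\end{proof}

\begin{lemma}
\label{lem:overflow}
For any $c\ge0$, we have $H_c(t)\le\Lambda\cdot\E_{j\sim\Poisson(t)}(j-2c)^+$, with equality if $c=0$.
\end{lemma}

\begin{proof}
The claim is that $\ee^tH_c\le B_{2c}$, where for $m\ge0$:
\begin{equation}
    \label{eqn:series}
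    B_m(t)\defeq\Lambda\sum_{j\ge0}(j-m)^+\,\frac{t^j}{j!}~,\qquad\text{so that}\quad B_m(0)=0~,\quad B_{m+1}'=B_m~.
\end{equation}
For $c=0$, both sides equal $\Lambda t\ee^t$.
For $c\ge1$, Lemma~\ref{lem:recursion} and induction give:
\[
    (\ee^tH_c)''~\le~\ee^tH_{c-1}~\le~B_{2c-2}~=~B_{2c}''~.
\]
Both $\ee^tH_c$ and $B_{2c}$ vanish at $0$ along with their first derivatives, so integrating twice proves the claim.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

The concave case follows from the convex case by negating $f$, so let $f$ be convex.
Set $a_0=f(1)$, and $a_c=f(c+1)-2f(c)+f(c-1)\ge0$ for $c\ge1$.
Then:
\begin{equation}
    \label{eqn:hinge}
    f(L)=\sum_{c\ge0}a_c\,(L-c)^+~,
\end{equation}
because the two sides agree at $L=0,1$ and have the same second differences.
Only $a_0$ can be negative, and Lemma~\ref{lem:overflow} is an equality for $c=0$.
Therefore:
\begin{align*}
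    \E\sum_{v\in V}f(L_v)~=~\sum_{c\ge0}a_cH_c(2d)
    &~\le~\Lambda\cdot\E_{j\sim\Poisson(2d)}\sum_{c\ge0}a_c\,(j-2c)^+\\
    &~=~\Lambda\cdot\E_{j\sim\Poisson(2d)}\big[f(\lfloor j/2\rfloor)+f(\lceil j/2\rceil)\big]~.
\end{align*}
Sums and expectations commute since the terms with $c\ge1$ are non-negative.
The last step uses~\eqref{eqn:hinge} and $(j-2c)^+=(\lfloor j/2\rfloor-c)^++(\lceil j/2\rceil-c)^+$.
This is the stated bound.

On a single edge of rate $2d$, we have $\Lambda=1$, and the two bins share $j\sim\Poisson(2d)$ balls.
By convexity, every split costs at least $f(\lfloor j/2\rfloor)+f(\lceil j/2\rceil)$, so no algorithm beats the bound.
\qed

\section{Extension: Multi-choice Balls}
\label{sec:multi}

We now turn to the conjecture.
Here Greedy breaks ties uniformly at random, as in~\cite{HLLXY}.
The most even split of $j$ balls among $k$ bins has loads $\lfloor(j+i)/k\rfloor$ for $0\le i<k$.

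\begin{theorem}
\label{thm:multi}
Let $d>0$, and consider a $k$-choice instance with $d_v\le d$ for all $v\in V$.
For any convex $f:\Z_{\ge0}\to\R$ with $f(0)=0$, the final loads of Greedy satisfy:
\[
    \E\sum_{v\in V}f(L_v)~\le~\E_{j\sim\Poisson(kd)}\bigg[\frac{1}{kd}\sum_{i=0}^{k-1}f\Big(\Big\lfloor\frac{j+i}{k}\Big\rfloor\Big)\bigg]\cdot\sum_{v\in V}d_v~.
\]
For any concave $f$ with $f(0)=0$, the reverse inequality holds.
On a single edge of rate $kd$, no algorithm beats either bound.
\end{theorem}

For $f(L)=\min\{L,c\}$, the sum over $i$ equals $\min\{j,kc\}$, which gives the conjectured bound.

As before, rescale the rates to $\mu_e\defeq\frac{\lambda_e}{kd}$ and the horizon to $[0,kd]$.
Then~\eqref{eqn:degree} holds, and the total rate is $\Lambda\defeq\frac{1}{kd}\sum_v d_v$.
We keep the definitions of $H_c$ and $B_m$.

Fix a level $c\ge1$, and let $n_e$ be the current number of full bins in edge $e$.
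We pass from $H_{c-1}$ to $H_c$ in $k$ steps, through the functions:
\[
    G_s(t)\defeq H_c(t)+\E\sum_{e\in E}\mu_e\,(n_e-s)^+~,\qquad s=0,1,\dots,k~.
\]
We have $G_s(0)=0$ and $G_k=H_c$.
Summing~\eqref{eqn:degree} over the full bins shows that $\sum_e\mu_en_e$ is at most their number, and thus $G_0\le H_{c-1}$.

\begin{lemma}
\label{lem:multi}
For any $1\le s\le k$, we have $G_s'+G_s\le G_{s-1}$.
\end{lemma}

\begin{proof}
By the definitions of $G_s$ and Greedy, respectively:
\[
    G_{s-1}-G_s=\E\sum_{e\,:\,n_e\ge s}\mu_e~,\qquad H_c'=\E\sum_{e\,:\,n_e=k}\mu_e~.
\]
This settles $s=k$, so let $s<k$.
Given the current loads, let $r_v$ be the rate at which Greedy allocates to $v$.
For each non-full bin $v$, define:
\[
    b_v\defeq\sum_{e\ni v\,:\,n_e\ge s}\mu_e~\le~1~,\qquad
    \beta_v\defeq\sum_{e\ni v\,:\,n_e\ge s}\frac{\mu_e}{k-n_e}~\ge~\frac{b_v}{k-s}~.
\]
The sum $\sum_e\mu_e(n_e-s)^+$ changes only when some bin $v$ becomes full, and then it grows by $b_v$.
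Further, each edge $e$ has exactly $k-n_e$ non-full bins.
These two facts give:
\[
    G_s'=H_c'+\E\sum_{v\,:\,L_v=c-1}r_vb_v~,\qquad
    G_{s-1}-G_s=H_c'+\E\sum_{v\,:\,L_v<c}\beta_v~.
\]

It remains to show that $r_vb_v\le\beta_v$ whenever $L_v=c-1$.
A ball on an edge $e\ni v$ cannot go to $v$ if $e$ has a bin of load below $c-1$.
Otherwise, the non-full bins of $e$ are all tied, and the ball goes to $v$ with probability $\frac{1}{k-n_e}$.
By~\eqref{eqn:degree}, the edges at $v$ with $n_e<s$ have total rate at most $1-b_v$.
Hence $r_v\le\beta_v+\frac{1-b_v}{k-s}$, and:
\[
    r_vb_v~\le~b_v\beta_v+(1-b_v)\frac{b_v}{k-s}~\le~b_v\beta_v+(1-b_v)\beta_v~=~\beta_v~.\qedhere
\]
\end{proof}

The last display is an elementary case of the Chebyshev step that Huang et al.~\cite[Section 7]{HLLXY} use for unit capacities.
The difference is that we apply it only to the bins one ball short of being full, and leave the lower levels to the induction on $c$.

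\begin{proof}[Proof of Theorem~\ref{thm:multi}]
We show that $\ee^tH_c\le B_{kc}$ by induction on $c$, starting from the equality $\ee^tH_0=B_0$.
For $c\ge1$, the inductive hypothesis gives $\ee^tG_0\le\ee^tH_{c-1}\le B_{k(c-1)}$.
Lemma~\ref{lem:multi} says that $(\ee^tG_s)'\le\ee^tG_{s-1}$.
Integrating for $s=1,\dots,k$ in turn and using~\eqref{eqn:series}, we get $\ee^tG_s\le B_{k(c-1)+s}$.
The case $s=k$ completes the induction.

The $k$ loads of an even split sum to $j$, and they are either all at least $c$ or all at most $c$.
Thus:
\[
    H_c(kd)~\le~\Lambda\cdot\E_{j\sim\Poisson(kd)}(j-kc)^+~=~\Lambda\cdot\E_{j\sim\Poisson(kd)}\sum_{i=0}^{k-1}\Big(\Big\lfloor\frac{j+i}{k}\Big\rfloor-c\Big)^+~,
\]
with equality for $c=0$.
Multiplying by $a_c$ and summing over $c$ gives the bound for convex $f$, by~\eqref{eqn:hinge}.
On a single edge of rate $kd$, we have $\Lambda=1$, and the even split minimizes every convex cost, so no algorithm beats the bound.
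The concave case follows by negating $f$.
\end{proof}

\end{document}
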